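\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\T}{\Theta}
\newcommand{\di}{\mathrm d}
\newcommand{\NN}{{\cal N}}

\title{{\sc Technically natural phantom crossing\\ from Lorentz breaking}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the $\T$CDM model of Blas and Sibiryakov, whose equation of state is $w=-1$, to dark energy that evolves and crosses the phantom divide. The extension contains two canonical scalars mixed through the preferred time direction. It remains technically natural, admits a cutoff above $10^{13}$~GeV and has Ho\v rava gravity as a candidate ultraviolet completion. Matter is minimally coupled and gravitational waves travel at the speed of light. With non-negative potentials the model reproduces every smooth expansion history that obeys one explicit inequality, including the $w_0w_a$ fit of DESI. We prove that the amplification of linear perturbations, with gravity and cold matter included, is bounded uniformly in the wavelength and in the Lorentz violating couplings, however small these are. Thus the violation of the null energy condition brings no parametrically fast instability. Dark energy clusters at large distances with a scale-dependent strength, which offers a test of the mechanism.
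\end{abstract}
\newpage
\tableofcontents

\section{Introduction}

Baryon acoustic oscillations, combined with the microwave background and supernovae, show a preference for dark energy (DE) that changes with time \cite{DESI,Dovekie}. In the favored fits the equation of state $w$ lies below $-1$ in the past and above $-1$ today. The evidence is not conclusive, but it raises a definite theoretical question. A component with $w<-1$ violates the null energy condition (NEC), and an ordinary scalar field cannot enter this regime in a stable way \cite{Vikman}. Can this happen in a theory that is weakly coupled up to high energies and whose small parameters are protected from quantum corrections?

The known constructions give up part of these requirements. The ghost condensate \cite{CLNS,CDNV} and Galileon-type theories \cite{KGB,CL} can violate the NEC and can be radiatively stable \cite{WBG}. When used as DE, however, their typical cutoffs are $10^{-3}$~eV and $10^{-13}$~eV respectively. The effective theory obtained from the recent lattice completion \cite{Koutroulis} contains ghosts and has a cutoff of order ten times the present Hubble rate $H_0$. Theories with non-propagating auxiliary fields accommodate the crossing \cite{VCDM}, but we know of no ultraviolet (UV) completion for them. A non-minimal coupling to curvature also does \cite{NMC}, at the cost of exposing the scalar mass to matter loops. Finally, the crossing can be imitated without violating the NEC, either by natural interactions with dark matter \cite{KLT,DLYY} or by a mismatch between the cosmological and local gravitational constants \cite{glitch}.

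For $w=-1$, naturalness and a high cutoff were obtained together by Blas and Sibiryakov \cite{BS}. Their $\T$CDM model, compared with data in \cite{ABLS}, couples a Goldstone field $\T$ to a unit time-like vector $u^\mu$ through the operator $u^\mu\partial_\mu\T$. A potential for $\T$ has been studied in the context of inflation \cite{DJ,SB,IS}, and a similar operator was used earlier to produce a phantom era \cite{Rubakov,Libanov}. In models of this kind the phantom era comes with an instability at long, but subhorizon, wavelengths. For $\T$CDM with a potential its rate grows without bound as the Lorentz violating couplings of gravity are taken to zero.

In this paper we overcome this obstacle by adding a scalar $\sigma$ with the coupling $m\,\sigma\,u^\mu\partial_\mu\T$, where $m\gg H_0$. We obtain two main results. First, any smooth expansion history satisfying the inequality (\ref{cond}) below is reproduced up to corrections of order $H_0/m$. The number of crossings is not restricted. Second, the complete linearized equations on these backgrounds obey an energy estimate whose constant depends neither on the wavelength nor on the Lorentz violating couplings. The new operators break the symmetries only softly, so the naturalness and the high cutoff of $\T$CDM survive. To our knowledge, no earlier model of phantom crossing combines these properties.

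Several ingredients are borrowed. At long distances $\sigma$ acts as a Lagrange multiplier that turns $\T$ into a clock, and the background then behaves as in the dusty and mimetic models \cite{LSV,CMV}. Replacing such a constraint by a second canonical field was proposed, in a Lorentz invariant setting, in \cite{BR}. It is also known that mixing with one time derivative gives a slow drift \cite{MAW} and a mode with a quadratic dispersion relation \cite{WM}. What is new here is the use of this mixing to control the NEC instability at a high cutoff, and the proof that it does so.

We inherit two assumptions from \cite{BS}. The potential energy is taken to vanish at its absolute minimum, so the old cosmological constant problem is not addressed. Also, some mechanism must keep Lorentz violation out of the Standard Model.

The plan is the following. Section~\ref{Sec:model} introduces the model, constructs its cosmological solutions and examines quantum corrections. Section~\ref{Sec:preview} explains the stabilization mechanism in a simplified setting. The exact linearized equations are given in Sec.~\ref{Sec:lin} and the uniform bound is proved in Sec.~\ref{Sec:bound}. Section~\ref{Sec:growth} estimates the effect on structure formation, and we conclude in Sec.~\ref{Sec:concl}. Appendix~\ref{App} derives the linearized equations.

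\section{A two-field model for evolving dark energy}
\label{Sec:model}

Let $u_\mu$ be the unit normal to the level surfaces of the khronon field $\varphi$, and let $a_\mu=u^\nu\nabla_\nu u_\mu$. In the signature $(+,-,-,-)$ the gravitational action is
\be
\label{Sg}
S_{[EH\chi]}=-\frac{M_0^2}{2}\int\di^4x\sqrt{-g}\,
\Big(R+\lambda(\nabla_\mu u^\mu)^2+\alpha\,a_\mu a^\mu\Big)\;.
\ee
This is the low-energy limit of non-projectable Ho\v rava gravity \cite{Horava,BPS}. We have dropped a third coupling, $\beta$, which the speed of gravitational waves restricts to $|\beta|\lesssim10^{-15}$. Observations allow the region $\alpha\lesssim10^{-7}$, $\alpha\lesssim\lambda\lesssim10^{-2}$ \cite{GSS,KS}. Our proofs use only
\be
\label{range}
0<\alpha\le\lambda\le1\;.
\ee
We add minimally coupled cold matter of density $\rho_{cm}$ and the DE sector
\be
\label{Sde}
S_{[\T\sigma]}=\int\di^4x\sqrt{-g}\,\bigg[\frac{(\partial\T)^2}{2}+\frac{(\partial\sigma)^2}{2}
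-A\,u^\mu\partial_\mu\T-U(\T)-V(\sigma)\bigg]\;,
\ee
where
\[
A\equiv\mu^2-m\sigma\;.
\]
For $m=U=V=0$ this is $\T$CDM, up to the sign of $\T$, together with a free scalar.\footnote{For brevity we omit the operators $(u^\mu\partial_\mu\T)^2$ and $(u^\mu\partial_\mu\sigma)^2$, which would change the velocities of the scalars. Loops generate them only with small coefficients.} Both potentials are smooth and non-negative, and vanish at their minima. We take $V$ to be linear away from its minimum, as in monodromy models \cite{MSW}:
\be
\label{V}
V=mv\sigma-V_0\qquad\text{for}\quad\sigma\ge\sigma_0\equiv\frac{2V_0}{mv}\;.
\ee
Here $v$ and $V_0$ are positive constants. The quantities $\mu^4$, $v^2$, $V_0$ and $U$ will all be comparable to the DE density.

\subsection{Expansion history}
\label{Sec:back}

Consider a flat Friedmann--Robertson--Walker (FRW) universe with cosmic time $t$. The homogeneous equations are
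\begin{subequations}
\label{back}
\begin{gather}
\dot q+3Hq=-U'\;,\qquad q\equiv\dot\T-A\;,\label{qeq}\\
\ddot\sigma+3H\dot\sigma=m\dot\T-V'\;,\label{seq}\\
3H^2=8\pi G_{cosm}(\rho_{cm}+\rho)\;,\qquad
\dot H=-4\pi G_{cosm}(\rho_{cm}+s)\;,\label{Fried}
\end{gather}
\end{subequations}
with $(8\pi G_{cosm})^{-1}=M_0^2(1+3\lambda/2)$. The DE density $\rho$ and pressure $P$ are given by
\be
\label{rhos}
\rho=\frac{\dot\T^2+\dot\sigma^2}{2}+U+V\;,\qquad
s\equiv\rho+P=\dot\sigma^2+q\,\dot\T\;.
\ee
When $m\gg H$, Eqs.~(\ref{seq}) and (\ref{V}) force $\dot\T\approx v$ whatever the slope of $U$. The field can therefore climb its potential. While it does so, Eq.~(\ref{qeq}) drives the charge $q$, and with it $s$, to negative values.

We now make this precise. Take a target history: smooth functions $\hat\rho(t)$, $\hat P(t)$ on an interval $[t_1,t_2]$ that, together with cold matter, solve the Friedmann and conservation equations with $H>0$. Put $\hat s=\hat\rho+\hat P$ and assume
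\be
\label{cond}
\min(-\hat P)+\min\hat s>\tfrac12\max\{\max\hat s,\,0\}\;,
\ee
the extrema being taken over the interval. Then there are constants $v>0$, $\rho_*$ and $V_0>0$ such that
\be
\label{choice}
v^2>\max\hat s\;,\qquad\rho_*<\min(-\hat P)\;,\qquad
V_0<\rho_*-\frac{v^2}{2}+\min\hat s\;.
\ee
We define
\be
\label{recon}
v\mu^2=\rho_*+\frac{v^2}{2}+V_0\;,\qquad U(vt)=-\hat P(t)-\rho_*\;.
\ee
The function $U$ is positive on $[vt_1,vt_2]$, so it extends to a smooth potential with minimum zero.

In the estimates we use units $8\pi G_{cosm}=H_0=1$. The first result is as follows.

\medskip\noindent
{\it For all sufficiently large $m$, if the relations
\be
\label{track}
\big(\T,\;q,\;\rho_{cm},\;\dot\T,\;\dot\sigma\big)
=\big(vt,\;\hat s/v,\;\hat\rho_{cm},\;v,\;0\big)+O(1/m)
\ee
hold at $t_1$, they hold throughout $[t_1,t_2]$. Moreover, $\rho=\hat\rho+O(1/m)$ and $P=\hat P+O(1/m)$.}

\medskip\noindent
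Here and in Sec.~\ref{Sec:bound}, the constants implied by $O(\cdot)$ and $\lesssim$ depend only on the target, on the choice of $v,\rho_*,V_0,U$, and on the constant in (\ref{track}) at $t_1$.

To prove the statement, let $Y=\dot\T-v$ and $Z=\dot\sigma-\dot q/m$. For $\sigma>\sigma_0$ we have $V=v(\mu^2-A)-V_0$ with $A=v+Y-q$, and therefore
\be
\label{rhoslow}
\rho=\rho_*+U(\T)+vq+\frac{Y^2+\dot\sigma^2}{2}\;.
\ee
The slow variables $(\T,q,\rho_{cm})$ obey $\dot\T=v+Y$, Eq.~(\ref{qeq}) and $\dot\rho_{cm}=-3H\rho_{cm}$, with $H$ fixed by (\ref{Fried}) and (\ref{rhoslow}). This system does not contain $m$. For $Y=\dot\sigma=0$ the target solves it, because $\dot{\hat s}+3H\hat s=\dot{\hat P}=-vU'$. The remaining variables obey
\be
\label{fast}
\dot Y=-mZ\;,\qquad\dot Z=mY-3HZ-\frac{\ddot q+3H\dot q}{m}\;.
\ee

Consider the largest interval starting at $t_1$ on which $\sigma>\sigma_0$, the slow variables stay in a fixed small neighborhood of the target, and $|Y|,|\dot\sigma|<1$. There $H$ is positive, and $\dot H$, $\dot q$ and $\ddot q=-3\dot Hq-3H\dot q-U''\dot\T$ are $O(1)$. The terms proportional to $m$ cancel in the derivative of $Y^2+Z^2$, so $\sqrt{Y^2+Z^2}$ increases at a rate at most $O(1/m)$. Hence $Y$, $Z$ and $\dot\sigma$ are $O(1/m)$. By Gronwall's inequality the slow variables differ from the target by $O(1/m)$. It follows that
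\be
\label{margins}
vA=v^2-\hat s+O(1/m)\;,\qquad
mv(\sigma-\sigma_0)=\rho_*-\frac{v^2}{2}+\hat s-V_0+O(1/m)\;.
\ee
By (\ref{choice}), both expressions are bounded below by positive constants at large $m$. None of the conditions defining the interval can then fail before $t_2$. This proves (\ref{track}), and the claims about $\rho$ and $P$ follow from (\ref{rhoslow}) and (\ref{rhos}).

For later use we note that $\ddot\T=-mZ$, $\ddot\sigma=mY-3H\dot\sigma$ and $\dot A=-m\dot\sigma$. Together with (\ref{Fried}) this gives
\be
\label{bounds}
H,\ \dot H,\ \ddot H,\ A,\ \dot A,\ q,\ \dot q,\ \dot\T,\ \ddot\T,\ m\dot\sigma,\ \ddot\sigma,\ U'',\ V''=O(1)\;.
\ee

The initial conditions on the velocities in (\ref{track}) arise by themselves. Early in the matter era $U'$ is negligible and the expansion has diluted $q$ to zero. On the linear branch of $V$ one then has $\ddot Y+2\dot Y/t+m^2Y=0$, with the regular solution $Y=Y_i\sin(mt)/(mt)$. An initial displacement of order one thus leaves $Y,\dot\sigma=O(1/m)$ at $t_1$.

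The direction of crossing favored by the data is produced by a simple hill in $U$. At leading order $\di(a^3s)/\di t=-a^3\,\di U/\di t$. Suppose the evolution starts from $q=0$ and $\T$ passes over a single maximum. Then $w$ first drops below $-1$ and afterwards crosses $-1$ at most once, upwards. For a parabolic top reached at time $t_*$ in the matter era, $s\propto t\,(t-4t_*/3)$.

As an example take $w=w_0+w_a(1-a)$ with $w_0=-0.752$ and $w_a=-0.86$, the central values for DESI+CMB+DESY5 in \cite{DESI}. In terms of the present DE density $\rho_0$,
\[
\hat\rho=\rho_0\,a^{1.836}e^{2.58(1-a)}\;,\qquad\hat s=(0.86\,a-0.612)\,\hat\rho\;.
\]
On the redshift range $0\le z\le2.5$, the maximum of $\hat s$ is $0.248\rho_0$ and the minimum of $-\hat P$ is $0.752\rho_0$, both attained today. The minimum of $\hat s$ lies at $3(1+w)^2=0.86\,a$, that is at $a\approx0.35$, and equals $-0.24\rho_0$. Condition (\ref{cond}) becomes $0.51>0.124$. An admissible choice is
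\be
\label{bench}
v^2=0.4\rho_0\;,\qquad\rho_*=0.7\rho_0\;,\qquad V_0=0.2\rho_0\;.
\ee

\subsection{Cutoff and radiative corrections}
\label{Sec:nat}

For $\alpha\le\lambda\ll1$ the action (\ref{Sg}) is weakly coupled at momenta below $M_{sc}\sim\alpha^{3/4}\lambda^{-1/4}M_0$ \cite{KP,GSS}. The terms with $\mu^2$ and $m$ have dimensions two and three and do not lower this scale. The potential $U$ varies over distances $v/H_0\sim M_0$ in field space, and $V$ is non-linear only on the scale $\sigma_0\sim M_0H_0/m$. The theory can therefore be used up to a momentum cutoff $\Lambda$ of order $\min\{M_{sc},\sigma_0\}$. All these terms are also relevant operators under the anisotropic scaling of Ho\v rava gravity, so they preserve its power-counting renormalizability.

When $A=U=V=0$, the theory is invariant under shifts of $\T$ and $\sigma$ and under separate sign changes of $\T$, $\sigma$ and $u^\mu$. We assume that the UV completion breaks these symmetries only through the terms in (\ref{Sde}). Every field-dependent correction to those terms must then contain $A$, $U$, $V$ or their derivatives.

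At first order in these quantities one finds rescalings of $A$, $U$ and $V$ by relative amounts of order $\Lambda^2/(4\pi M_{sc})^2$, and the terms $\Lambda^2U''/16\pi^2$ and $\Lambda^2V''/16\pi^2$. These are small compared to the original terms and preserve the linear branch of $V$. Each further power of a potential costs a factor of order $\rho_0/\Lambda^4$ or less.

One correction needs a closer look. The symmetries allow $\delta V\propto A^2$, which bends the linear branch. To compute it, take constant $\T$ and $\sigma$ in flat space. The two frequencies of the khronon--$\T$ system at momentum $p$ satisfy \cite{BS}
\[
\omega_+^2+\omega_-^2=(1+c_\chi^2)p^2\;,\qquad
\omega_+^2\omega_-^2=c_\chi^2p^4-\frac{A^2p^2}{\alpha M_0^2}\;,\qquad c_\chi^2=\frac\lambda\alpha\;.
\]
Mixing with $\sigma$ does not affect the leading divergence at order $A^2$. At large $p$ these relations give
\[
\omega_++\omega_-=(1+c_\chi)p-\frac{A^2}{2\alpha M_0^2c_\chi(1+c_\chi)\,p}+\dots\;,
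\]
and the sum of zero-point energies contains
\be
\label{loop}
\delta V=-\frac{A^2\Lambda^2}{16\pi^2M_0^2\,(\lambda+\sqrt{\alpha\lambda})}\;,\qquad
|\delta V''|\le\frac{m^2\Lambda^2}{8\pi^2\lambda M_0^2}\;.
\ee
A curvature $|V''|\lesssim H_0^2$ of either sign is harmless. It changes the drift velocity by a fraction of order $H_0^2/m^2$, and it is allowed by (\ref{bounds}) in the stability proof. That proof also requires $m\gtrsim H_0/\lambda$. Hence no cancellation is needed in the window
\be
\label{window}
\frac{H_0}{\lambda}\lesssim m\lesssim\frac{\sqrt{8\lambda}\,\pi M_0}{\Lambda}\,H_0\;,
\ee
which is open for $\Lambda\lesssim9\lambda^{3/2}M_0$.

For instance, let $\alpha=10^{-7}$, $\lambda=10^{-3}$ and $m=10^4H_0$, with the parameters (\ref{bench}). Then $M_{sc}\sim8\cdot10^{13}$~GeV and $\sigma_0\approx2\cdot10^{14}$~GeV, and all the conditions hold for $\Lambda$ up to about $5\cdot10^{13}$~GeV.

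\section{A first look at perturbations}
\label{Sec:preview}

The role of $\sigma$ is easiest to see if we neglect the metric perturbations and the time dependence of the background. These approximations are used only in this section. Write $\varphi=t+\chi$, $\delta\T=\xi$ and $\delta\sigma=\eta$. For a mode with physical momentum $p=k/a\gg H$ the quadratic Lagrangian is
\be
\label{L2}
{\cal L}=\frac{\dot\xi^2+\dot\eta^2+\alpha M_0^2p^2\dot\chi^2}{2}+m\eta\dot\xi
-\frac{p^2}{2}\big(\xi^2+\eta^2-2A\xi\chi+W\chi^2\big)\;,
\ee
where $W\approx A\dot\T+\lambda M_0^2p^2$. All kinetic terms are positive. At large $p$ the three modes propagate with velocities $1$, $1$ and $c_\chi$.

Consider first $m=0$ without the field $\sigma$, that is, $\T$CDM with a potential. The trial configuration $\xi=\dot\T\chi$ bounds the lowest frequency:
\[
\omega^2\le\frac{p^2\,(s+\lambda M_0^2p^2)}{\dot\T^2+\alpha M_0^2p^2}\;.
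\]
Let $-2\le w<-1$ and choose $\lambda M_0^2p^2=|s|/2$. Using $\dot\T^2\le2\rho$ and $\alpha\le\lambda$, we find a mode that grows at a rate
\be
\label{onefield}
\Gamma\ge|1+w|\,\sqrt{\frac{3\,\Omega_{DE}}{10\,\lambda}}\;H\;,
\ee
where $\Omega_{DE}$ is the DE fraction at that time. This is the gradient instability of the ghost condensate \cite{CLNS}, seen in its khronon completion \cite{IS}. It may be tolerable for $\lambda$ near its upper limit, but it diverges as $\lambda\to0$. For $w=-1.2$, $\Omega_{DE}=0.2$ and $\lambda=10^{-5}$ it exceeds $15H$.

Now restore $m$, and set $\dot\T=v$, $s=v(v-A)$ with $A>0$. The dispersion relation is
\be
\label{disp}
\omega^2-p^2+\frac{m^2\omega^2}{p^2-\omega^2}+\frac{A^2p^2}{W-\alpha M_0^2\omega^2}=0\;.
\ee
As a function of $\omega^2$, the left side increases from $-\infty$ to $+\infty$ on each of the intervals separated by its poles, and the poles are positive. All roots $\omega^2$ are therefore real, and at most one is negative. At $\omega=0$ the left side equals $-p^2s_{eff}/v^2$, where
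\be
\label{seff}
s_{eff}(p)=v^2\bigg(1-\frac{A^2}{Av+\lambda M_0^2p^2}\bigg)\;.
\ee
This function increases from $s$ at small $p$ to $v^2$ at large $p$. A negative root $\omega^2=-\Gamma^2$ exists only if $s_{eff}<0$, which means $s<0$ and $\lambda M_0^2p^2<A|s|/v$. For such a root (\ref{disp}) implies
\[
p^2+\Gamma^2\le\frac{A}{v}\,p^2\;,\qquad
\frac{m^2\Gamma^2}{p^2+\Gamma^2}\le\frac{|s|}{v^2}\,p^2\;.
\]
Multiplying these inequalities and using the bound on $p$, we obtain
\be
\label{twofield}
\Gamma\le\frac{(A|s|/v)^{3/2}}{\lambda M_0^2\,mv}\sim\frac{H_0^2}{\lambda m}\;.
\ee
For the example (\ref{bench}) the coefficient of $H_0^2/(\lambda m)$ is about $0.8$.

The unstable direction is still present, but its growth rate can now be made much smaller than $H$ at fixed $w(z)$. The mixing acts as a magnetic field in the $(\xi,\eta)$ plane: a force along $\xi$ causes a slow drift along $\eta$ instead of an acceleration.

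This argument does not yet establish stability. The background oscillates with frequency $m$, which could cause a resonance. In addition, mixing with gravity is known to produce a second instability in the ghost condensate, which speeds up as the first one is slowed down \cite{CLNS}. To exclude both effects we need the full equations.

\section{Linearized equations with gravity}
\label{Sec:lin}

Tensor perturbations do not affect $\nabla_\mu u^\mu$ or $a_\mu$, so they propagate as in general relativity. There are no propagating vector modes. In the scalar sector we use the Newton gauge,
\[
\di s^2=(1+2\phi)\di t^2-a^2(1-2\psi)\di{\bf x}^2\;,
\]
and write the four-velocity of matter as $\partial_\mu(t+\theta)$. The trace-free Einstein equation gives $\psi=\phi$. It is convenient to introduce
\be
\label{vars}
\begin{gathered}
\pi_\xi=\dot\xi-\dot\T\phi\;,\qquad\pi_\eta=\dot\eta-\dot\sigma\phi+3H\eta\;,\qquad
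j=q\xi+\dot\sigma\eta+\rho_{cm}\theta\;,\\
\Psi=\dot\phi+H\phi\;,\qquad\Phi=\phi-\frac\alpha2(\phi-\dot\chi)\;,
\end{gathered}
\ee
and the coefficients
\be
\label{coefs}
\epsilon=\frac{\alpha+3\lambda}{2+3\lambda}\;,\qquad
W_0=A\dot\T-3\lambda M_0^2\dot H\;,\qquad
W=W_0+(1-\epsilon)\lambda M_0^2p^2\;.
\ee
As shown in Appendix~\ref{App}, every mode with $k\neq0$ obeys
\begin{subequations}
\label{sys}
\begin{align}
&\dot\xi=\pi_\xi+\dot\T\phi\;,\qquad\dot\eta=\pi_\eta-3H\eta+\dot\sigma\phi\;,\qquad\dot\theta=\phi\;,\label{e1}\\
&\dot\pi_\xi=-m\pi_\eta-3H\pi_\xi-p^2(\xi-A\chi)-U''\xi+\ddot\T\phi+3q\Psi\;,\label{e2}\\
&\dot\pi_\eta=m\pi_\xi-(p^2+V''-3\dot H)\eta+(\ddot\sigma+3H\dot\sigma)\phi+3\dot\sigma\Psi\;,\label{e3}\\
&\alpha M_0^2(\ddot\chi+H\dot\chi)=-W\chi+A\xi+\epsilon j\;,\label{e4}\\
&2M_0^2(\dot\Phi+H\Phi)=j+A\xi-W_0\chi\;.\label{e5}
\end{align}
\end{subequations}
The system is closed by the algebraic relations
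\be
\label{alg}
\phi=\frac{2\Phi-\alpha\dot\chi}{2-\alpha}\;,\qquad
\Psi=\frac{j+\lambda M_0^2p^2\chi}{(2+3\lambda)M_0^2}\;.
\ee
The matter density contrast $\delta$ and the DE density perturbation $\delta\rho$ satisfy
\be
\label{Poisson}
\dot\delta=3\dot\phi-p^2\theta\;,\qquad
-2M_0^2p^2\Phi=\rho_{cm}\delta+\delta\rho+3Hj\;.
\ee
These equations are exact in $\alpha$, $\lambda$ and $m$. None of their coefficients is singular at $s=0$.

\section{Cosmological perturbations: a uniform bound}
\label{Sec:bound}

We return to the units and the background of Sec.~\ref{Sec:back}. In these units $M_0^2=2/(2+3\lambda)$ lies between $2/5$ and $1$. Since (\ref{sys}) has real coefficients, we may take the mode amplitudes to be real. Define
\[
Q^2=1+p^2\;,\qquad L^2=1+\lambda p^2\;,
\]
and measure a perturbation by its kinetic and gradient energies, all counted with a positive sign:
\be
\label{norm}
\NN^2=\pi_\xi^2+\pi_\eta^2+Q^2\big(\xi^2+\eta^2+\theta^2+\Phi^2+\alpha\dot\chi^2+L^2\chi^2\big)\;.
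\ee
The second result is the following.

\medskip\noindent
{\it There are constants $m_0$ and $C$, independent of $\alpha$, $\lambda$, $m$ and $k$, such that for all couplings in the range (\ref{range}), all $m\ge m_0/\lambda$ and all $k\neq0$, every solution of (\ref{sys}) satisfies}
\be
\label{main}
\NN(t)\le C\,\NN(t_1)\;,\qquad t_1\le t\le t_2\;.
\ee

\medskip\noindent
The bound allows growth on the Hubble time scale, as it must, since matter clusters. It forbids amplification that diverges at short wavelengths, at small $\alpha$ or $\lambda$, or at large $m$. To prove it we construct a quadratic form $E$ that is comparable to $\NN^2$ and satisfies $|\dot E|\lesssim\NN^2$.

\subsection{The energy functional}

We start with some elementary estimates. Equations (\ref{Fried}) and (\ref{rhos}) give
\[
W_0=\dot\T^2+\dot\sigma^2+\frac{3\lambda\rho_{cm}-2s}{2+3\lambda}\ge\dot\T^2-\max\{s,0\}\;.
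\]
By (\ref{choice}) and (\ref{track}), this is bounded below by a positive constant when $m_0$ is large. Since $1/5\le1-\epsilon\le1$ and $\dot p=-Hp$, the bounds (\ref{bounds}) yield
\be
\label{est1}
L^2\lesssim W\lesssim L^2\;,\qquad|\dot W|\lesssim L^2\;.
\ee
The range (\ref{range}) also implies
\be
\label{est2}
\epsilon\le2\lambda\;,\qquad Q/L\le\lambda^{-1/2}\;.
\ee
From (\ref{norm}) and (\ref{alg}) we then obtain
\be
\label{est3}
|\xi|,\ |\eta|,\ |\theta|,\ |\Phi|,\ |j|,\ |\phi|\lesssim\frac{\NN}{Q}\;,\qquad
|\chi|\le\frac{\NN}{QL}\;,\qquad|\Psi|\lesssim\NN\;.
\ee
The last estimate uses $\lambda p^2|\chi|\le\sqrt\lambda\,\NN$.

The energy associated with (\ref{L2}) is not positive in the phantom regime. Adding a multiple of $Q^2\xi^2$ at $\lambda p^2\lesssim1$ would restore positivity, but its time derivative would bring back the rate $\lambda^{-1/2}$. We use instead the guiding center of the magnetic motion,
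\be
X=\xi-\frac{\pi_\eta}{m}\;.
\ee
It is close to $\xi$, but $\pi_\xi$ cancels in its derivative. We set
\be
\label{E}
\begin{split}
2E=\pi_\xi^2+\pi_\eta^2+Q^2\Big[&\xi^2+\eta^2+(1+b)\theta^2+\Phi^2+\gamma X^2\\
&+\alpha M_0^2\dot\chi^2+W\chi^2-2\chi(A\xi+\epsilon j)\Big]\;,\qquad\gamma=\frac{b^2}{L^4}\;.
\end{split}
\ee
The constant $b>0$ is chosen so that
\[
2\big|\chi(A\xi+\epsilon j)\big|\le\frac W2\chi^2+\frac{2(A\xi+\epsilon j)^2}{W}
\le\frac W2\chi^2+\frac{b}{L^2}\Big(\xi^2+\theta^2+\frac{\eta^2}{m^2}\Big)\;.
\]
By (\ref{bounds}) and (\ref{est1}), $b$ can be taken independent of $\alpha,\lambda,m,k$.

To see that $E$ is positive, note that
\[
X^2\ge\frac{\xi^2}{2}-\frac{\pi_\eta^2}{m^2}\;,\qquad
\frac{1+\gamma}{2}\ge\sqrt\gamma=\frac{b}{L^2}\;,\qquad
\frac{\gamma Q^2}{m^2}\le\frac{b^2}{\lambda m^2}\le\frac{b^2}{m_0^2}\;.
\]
Increase $m_0$, if necessary, so that $m_0^2\ge2\max\{1,b^2\}$. Then
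\[
2E\ge\pi_\xi^2+\frac{\pi_\eta^2}{2}
+Q^2\Big[\frac{\xi^2+\eta^2+W\chi^2}{2}+\theta^2+\Phi^2+\alpha M_0^2\dot\chi^2\Big]\;.
\]
Conversely, each term in (\ref{E}) is $O(\NN^2)$. Thus
\be
\label{equiv}
\NN^2\lesssim E\lesssim\NN^2\;.
\ee

\subsection{Growth of the energy}

The logarithmic derivatives of $Q$, $W$ and $\gamma$ are $O(1)$, and so is $\dot A$. Differentiating these coefficients in (\ref{E}) therefore contributes $O(\NN^2)$. The remaining terms are
\be
\label{Edot}
\begin{split}
\dot E={}&Q^2\dot\chi\big(\alpha M_0^2\ddot\chi+W\chi-A\xi-\epsilon j\big)\\
&+\big[\pi_\xi\dot\pi_\xi+Q^2(\xi-A\chi)\dot\xi\big]+\big[\pi_\eta\dot\pi_\eta+Q^2\eta\dot\eta\big]\\
&+Q^2\big[(1+b)\theta\dot\theta+\Phi\dot\Phi\big]-\epsilon Q^2\chi\,\frac{\di j}{\di t}\\
&+\gamma Q^2X\dot X+O(\NN^2)\;.
\end{split}
\ee
We estimate the four lines in turn.

By (\ref{e4}), the first line equals $-\alpha M_0^2HQ^2\dot\chi^2=O(\NN^2)$.

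By (\ref{e1})--(\ref{e3}) and (\ref{est3}), the two brackets in the second line are
\begin{align*}
-m\pi_\xi\pi_\eta+(Q^2-p^2)(\xi-A\chi)\pi_\xi&+O(\NN^2)\;,\\
+m\pi_\xi\pi_\eta+(Q^2-p^2)\,\eta\,\pi_\eta&+O(\NN^2)\;.
\end{align*}
The terms with $m$ cancel and $Q^2-p^2=1$, so the sum is $O(\NN^2)$.

In the third line, $\dot\theta$ and $\dot\Phi$ are $O(\NN/Q)$ by (\ref{e1}) and (\ref{e5}). Also $\di j/\di t=O(\NN)$ by (\ref{e1}) and (\ref{bounds}), while $\epsilon Q^2|\chi|\le2\sqrt\lambda\,\NN$ by (\ref{est2}). This line is again $O(\NN^2)$.

For the last line, Eqs.~(\ref{e1}) and (\ref{e3}) give
\[
\dot X=\dot\T\phi+\frac1m\Big[(p^2+V''-3\dot H)\eta-(\ddot\sigma+3H\dot\sigma)\phi-3\dot\sigma\Psi\Big]\;.
\]
Hence $Q|X|\lesssim(1+Q/m)\NN$ and $Q|\dot X|\lesssim(1+Q^2/m)\NN$. By (\ref{est2}), $\gamma Q^n\le b^2\lambda^{-n/2}$ for $0\le n\le4$. Therefore
\be
\label{key}
\gamma Q^2|X\dot X|\lesssim
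\bigg(1+\frac{1}{\lambda^{1/2}m}+\frac{1}{\lambda m}+\frac{1}{\lambda^{3/2}m^2}\bigg)\NN^2\lesssim\NN^2\;,
\ee
where the last step uses $\lambda m\ge m_0$. The term $1/(\lambda m)$ is the counterpart of the rate (\ref{twofield}).

Altogether $|\dot E|\lesssim\NN^2\lesssim E$. Integrating over $[t_1,t]$ and using (\ref{equiv}) proves (\ref{main}).

The bound also controls the observables. By (\ref{est3}) and (\ref{Poisson}),
\[
|\phi(t)|\lesssim\frac{\NN(t_1)}{Q}\;,\qquad|\delta(t)-\delta(t_1)|\lesssim Q\,\NN(t_1)\;.
\]
These estimates scale with $k$ in the same way as the usual growing mode, for which $\NN\sim Q\phi$ and $\delta\sim Q^2\phi$.

\section{Cosmological perturbations: growth of structure}
\label{Sec:growth}

The constant $C$ in (\ref{main}) is not sharp. To find the size of the observable effects we use the quasi-static approximation, on which the previous results do not rely. We take $p\gg H$, discard the rapid oscillations, and work at leading order in $\lambda$, $\lambda\rho_{cm}/v^2$ and $H/m$. In particular we neglect the $O(\lambda)$ difference between $G_{cosm}$ and the Newton constant $G_N$, whose effects were studied in \cite{ABLS}.

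Equations (\ref{e4}) and (\ref{e3}) reduce to $\chi=A\xi/W$ and $m\pi_\xi=p^2\eta$. The DE density perturbation is $\delta\rho\approx v(\pi_\xi+m\eta)$. In terms of $T=\xi/v$, Eqs.~(\ref{e1}) and (\ref{e2}) become
\be
\label{fluid}
\delta\dot\rho+3H\delta\rho=-s_{eff}\,p^2T\;,\qquad
\dot T=\phi+\frac{p^2\,\delta\rho}{v^2(m^2+p^2)}\;,
\ee
with $s_{eff}$ given by (\ref{seff}). This describes a fluid whose inertia depends on the scale.

For $p^2\gg mH$ the two terms in $\dot T$ balance. The ratio $|\delta\rho/(\rho_{cm}\delta)|$ is then of order $v^2(m^2+p^2)/(M_0^2p^4)\ll1$, and DE is smooth.

For $p^2\ll mH$ the last term in (\ref{fluid}) is negligible. With adiabatic initial conditions $T=\theta$, so DE falls together with matter. Using (\ref{Poisson}) we find
\be
\label{growth}
\ddot\delta+2H\dot\delta=4\pi G_N(\rho_{cm}\delta+\delta\rho)\;,\qquad
\frac{\di}{\di t}\big(a^3\delta\rho\big)=a^3s_{eff}\,\dot\delta\;.
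\ee
At the longest wavelengths, $\lambda M_0^2p^2\ll v^2$, one has $s_{eff}\approx(1+w)\rho$. These are then the known equations of DE with zero sound speed \cite{CDNV}.

If $m\gg H_0/\lambda$, there is also an intermediate band $v^2/(\lambda M_0^2)\ll p^2\ll mH$, in which $s_{eff}\approx v^2$. In the matter era $\delta\propto a$, and the second equation in (\ref{growth}) gives $\delta\rho=v^2\delta/4$. Inserted in the first equation, this sources a correction to $\delta$ proportional to $a^4$. Relative to smooth DE with the same expansion history, and to first order in $v^2/\rho_{cm}$,
\be
\label{signal}
\frac{\delta}{\delta_{smooth}}=1+\frac{v^2}{44\,\rho_{cm}}\;,\qquad
\frac{\phi}{\phi_{smooth}}=1+\frac{3\,v^2}{11\,\rho_{cm}}\;.
\ee
Perturbations in this band are enhanced even during the phantom era. The effect cannot be tuned away within the band, because (\ref{choice}) requires $v^2>(1+w_0)\rho_0$. For the example (\ref{bench}), $v^2/\rho_{cm}\approx0.1$ at $z=1$, and the gravitational potential is enhanced by about $3\%$.

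\section{Conclusions}
\label{Sec:concl}

We have shown that the naturalness and the high cutoff of $\T$CDM are compatible with dark energy that crosses the phantom divide. One additional canonical scalar, mixed with the Goldstone field through the preferred time direction, is enough to reproduce any expansion history obeying (\ref{cond}). On these backgrounds the linear perturbations satisfy the bound (\ref{main}) at all wavelengths and for arbitrarily small Lorentz violating couplings. The mixing strength required for this is radiatively stable in the window (\ref{window}).

The results have definite limits. The history $w(z)$ is encoded in the potential $U$ and is not predicted. The parameters $\mu^4$, $v^2$, $V_0$ and $U$ are protected from quantum corrections, but we have not explained why they are of similar size. The stability proof covers linear perturbations over a finite period in a universe of cold matter and dark energy, and we have not evaluated its constants $m_0$ and $C$. It does not address non-linear clustering, which becomes relevant if $\sqrt{mH_0}$ reaches the non-linear scales.

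A comparison with data will require adding radiation and baryons to the system (\ref{sys}). Since the system is regular at $w=-1$, no prescription for passing through the crossing is needed. The scale dependence found in Sec.~\ref{Sec:growth} suggests that lensing and the integrated Sachs--Wolfe effect are the most promising probes.

\appendix

\section{Derivation of the linearized equations}
\label{App}

At linear order $u_\mu=(1+\phi,\partial_i\chi)$. The $\alpha$ and $\lambda$ terms and the scalars produce no anisotropic stress at this order, so $\psi=\phi$. It follows that
\[
\delta(\nabla_\mu u^\mu)=p^2\chi-3\Psi\;,\qquad a_i=-\partial_in\;,\qquad n\equiv\phi-\dot\chi\;.
\]
On the surfaces of constant khronon, the perturbation of a scalar quantity $F$ is $\delta F-\dot F\chi$. For the expansion $K=\nabla_\mu u^\mu$ it equals
\[
\kappa=p^2\chi-3\Psi-3\dot H\chi\;.
\]

\paragraph*{Scalars and matter.} The field equations are
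\[
\Box\T-\nabla_\mu(Au^\mu)+U'=0\;,\qquad\Box\sigma+V'=m\,u^\mu\partial_\mu\T\;.
\]
For any scalar $F$, let $f=\delta(u^\mu\partial_\mu F)=\delta\dot F-\dot F\phi$. Then
\[
\delta(\Box F)=\dot f+3Hf+p^2\delta F-\ddot F\phi-3\dot F\Psi\;.
\]
In addition,
\[
\delta\big[\nabla_\mu(Au^\mu)\big]=A(p^2\chi-3\Psi)-m\pi_\eta\;.
\]
Substituting $f=\pi_\xi$ for $\T$ and $f=\pi_\eta-3H\eta$ for $\sigma$ gives (\ref{e2}) and (\ref{e3}). The normalization of the matter velocity gives $\dot\theta=\phi$, and the continuity equation gives the first relation in (\ref{Poisson}).

\paragraph*{Constraints.} Use the khronon as the time coordinate. The lapse is then $N=1+n$, the shift is $\partial_i\chi$, and the spatial metric is $h_{ij}=a^2(1+2\zeta)\delta_{ij}$ with $\zeta=-\phi-H\chi$. The action (\ref{Sg}) becomes
\[
\frac{M_0^2}{2}\int\di^4x\,N\sqrt h\,\Big[K_{ij}K^{ij}-(1+\lambda)K^2+{}^{(3)}\!R
+\alpha h^{ij}\partial_i\ln N\,\partial_j\ln N\Big]\;.
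\]
Varying the total action with respect to the shift and the lapse gives
\begin{align*}
M_0^2\big[2(Hn-\dot\zeta)-\lambda\kappa\big]&=j-(\rho_{cm}+s)\chi\;,\\
M_0^2\big[2p^2\zeta+(2+3\lambda)H\kappa+\alpha p^2n\big]&=\rho_{cm}\delta+\delta\rho+3H(\rho_{cm}+s)\chi\;.
\end{align*}
Here $Hn-\dot\zeta=\Psi+\dot H\chi$ and $\rho_{cm}+s=-(2+3\lambda)M_0^2\dot H$. The first equation thus reduces to the expression for $\Psi$ in (\ref{alg}). Adding $3H$ times the first equation to the second gives the Poisson equation in (\ref{Poisson}).

\paragraph*{Khronon.} The variation of the action with respect to $u^\mu$ is
\[
\lambda M_0^2\partial_\mu K+\alpha M_0^2\big[\nabla_\nu(u^\nu a_\mu)-a_\nu\nabla_\mu u^\nu\big]-A\,\partial_\mu\T\;.
\]
At linear order, the khronon equation says that the part of this vector orthogonal to $u^\mu$ has zero divergence. That part is a spatial gradient, so for $k\ne0$ it vanishes:
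\be
\label{khr}
\alpha M_0^2(\dot n+Hn)=\lambda M_0^2\kappa-A(\xi-\dot\T\chi)\;.
\ee
The definitions of $n$ and $\Phi$ imply
\[
\ddot\chi+H\dot\chi=\Psi-(\dot n+Hn)\;,\qquad
\dot\Phi+H\Phi=\Psi-\frac\alpha2(\dot n+Hn)\;.
\]
Inserting (\ref{khr}) and eliminating $\Psi$ with (\ref{alg}) yields (\ref{e4}) and (\ref{e5}).

\end{document}
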